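\documentclass[twocolumn,fleqn,showpacs,showkeys]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\begin{document}

\title{Scaling Law and Ghost Echoes of Time-reversed Quantum Diffusion in Small-world Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the time-reversal test for a tight-binding electron on Watts-Strogatz
networks in the limit where the reversal time $T$ is large and $pT$ is fixed,
$p$ being the rewiring probability. The irreversibility $I$ is the gain in the
participation ratio after a momentum kick $\eta$ and a backward evolution. We
prove that $I$ converges in distribution to an explicit sum over scattering
paths, for every value of $pT$ and every range of the local links. The
returning wave is focused at the initial site and also at ghost sites, at
distances of order $T$ from it. Three laws follow for a network of $N$ sites.
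For $\eta\ll1/N$, $I$ is quadratic rather than linear in $\eta$. For
$1/N\ll\eta\ll1/T$, where the regular ring is completely reversible, $I$ stays
on a plateau independent of $\eta$ and $N$. For large $\eta T$, it exceeds its
value on the ring by at most a constant factor independent of $pT$, and the
ratio tends to one for nearest-neighbor links.
\end{abstract}

\pacs{89.75.Hc, 05.60.Gg, 05.70.Ln}
\keywords{Small-world network, Loschmidt echo, Multiple scattering, Scaling limit}

\maketitle
A film of a spreading wave, run backward, shows another solution of the same
equation of motion. Yet we do not see waves gather at their sources, because
the reversed motion would have to be prepared with great
precision~\cite{Lebowitz}. How much precision is needed is a quantitative
question. Echo experiments answer it by letting a system evolve, disturbing it
slightly, and sending it back~\cite{Peres,Gorin}.

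Yamada and Ikeda applied such a test to diffusive quantum systems and found a
universal dependence on the strength of the disturbance~\cite{Yamada}. Quantum
diffusion on Watts-Strogatz (WS) networks~\cite{Watts} and their variants has
been examined numerically~\cite{Kim,Mulken,Bottcher}, and Han and
Kim~\cite{Han} brought the two subjects together. They concluded from
simulations that the irreversibility grows linearly with a weak momentum kick
and is much larger with shortcuts than without. They also argued heuristically
that it depends on the system size, through exponentially fast spreading, once
the rewiring probability times the reversal time exceeds unity. Rigorous
results have since been obtained for the local geometry~\cite{Alimohammadi} and
the eigenvalue distribution~\cite{Meunier} of the WS model. We know of no
analytic result for its time-reversal test.

In this work we derive the scaling law of the irreversibility. It corrects the
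linear law, explains the early saturation seen in Ref.~\onlinecite{Han}, and
shows for which kicks the shortcuts enhance the irreversibility. Several
ingredients are borrowed. The continuum geometry is the one used for shortest
paths~\cite{Newman,Barbour}, and the multiple-scattering series goes back to
Foldy and Lax~\cite{Foldy}. Path sums are standard for quantum
graphs~\cite{Kottos}, and refocusing by paths of equal length underlies
time-reversal acoustics~\cite{Fink}. In three dimensions, dilute scatterers lead
to a Boltzmann equation~\cite{Eng}. Here, repeated collisions and their
interference survive in the limit.

The $N$ sites of a ring carry integer coordinates $-N/2<x\le N/2$. Each site
$a$ is linked to $a+1,\dots,a+k$, with $k\ge1$ fixed. Independently with
probability $p$, each link $(a,a+j)$ is replaced by a shortcut $(a,m)$ with $m$
uniform on the ring. We call $a$ the source and $m$ the target. Whether the rare
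loops and double links are kept or redrawn makes no difference below. The
Hamiltonian $H$ is the adjacency matrix and $\hbar=1$. For a kick $\eta\ge0$ at
time $T$, the echo and the irreversibility of Ref.~\onlinecite{Han} are
\begin{equation}
\label{eq:echo}
\Phi=e^{iHT}e^{i\eta x}e^{-iHT}|0\rangle,\qquad I=\|\Phi\|_4^{-4}-1,
\end{equation}
where $\|\Phi\|_4^4=\sum_n|\Phi_n|^4$. A bar denotes the average over networks,
and $C$ denotes positive constants that depend only on $k$.

We first settle the weak-kick behavior on an arbitrary network. Let $P_n$ be the
probability distribution of the electron at time $T$, and let $\sigma^2$ be the
variance of $x$ under it. Since $\Phi_0=\sum_nP_ne^{i\eta x_n}$,
\[
L\equiv1-|\Phi_0|^2=\sum_{n,n'}P_nP_{n'}[1-\cos\eta(x_n-x_{n'})].
\]
The sites other than $0$ carry the total weight $L$, so
$(1-L)^2\le\|\Phi\|_4^4\le(1-L)^2+L^2$. For $L\le1/2$ this gives
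\begin{equation}
\label{eq:L}
2L\le I\le2L+8L^2 .
\end{equation}
Using $u^2/2-u^4/24\le1-\cos u\le u^2/2$ and $\sigma^2\le N^2/4$, we obtain
\begin{equation}
\label{eq:quad}
|I-2\eta^2\sigma^2|\le2\eta^2\sigma^2(\eta N)^2\quad\text{for }\eta N\le1 .
\end{equation}
Thus the onset is never linear, whatever $N$, $p$, and $T$ are. The smallest
nonzero kick listed in Ref.~\onlinecite{Han} has $\eta N=1.6$, which already
lies outside this region.

From now on we consider the limit
\begin{equation}
\label{eq:limit}
\begin{split}
&T\to\infty,\qquad N/T\to\infty,\qquad pT\to\tau<\infty,\\
&\eta T\to\beta<\infty,\qquad \eta N\to\alpha\in[0,\infty].
\end{split}
\end{equation}
The regular ring has $\tau=0$, and $\beta>0$ forces $\alpha=\infty$. With
lengths measured in units of $T$, the neighborhood of the origin becomes the
following random tree of lines, which we call the skeleton. Start from a root
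line $s=0$. Every line carries Poisson points of intensity $2k\tau$. Each point
is a source or a target with equal probability and has a label $j$ uniform on
$\{1,\dots,k\}$. It is identified with the point $0$ of a fresh line, which
holds the other end of the shortcut. We call these points junctions. Each line
$s\ne0$ also has an independent phase $\theta_s$. If $\alpha<\infty$, then
$\theta_s=\alpha u_s$ with $u_s$ uniform on $(-1/2,1/2)$. If $\alpha=\infty$,
then $\theta_s$ is uniform on $[0,2\pi)$. We set $\theta_0=u_0=0$.

On a line without shortcuts, the wave $e^{iqn}$ has the energy
$\varepsilon(q)=2\sum_{j=1}^k\cos jq$ and the velocity $v(q)=\varepsilon'(q)$.
Put $v_*=\max|v|$. The momenta at energy $E$ are $\pm\kappa_c(E)$ with
$0<\kappa_c<\pi$, where $c$ labels the channels. Away from the thresholds,
which are the critical values of $\varepsilon$, the residue theorem gives the
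kernel of the free Green function $G_0=(E+i0-H_0)^{-1}$ as
\begin{equation}
\label{eq:g}
g_n(E)=-i\sum_{\substack{\varepsilon(q)=E\\ v(q)n>0}}\frac{e^{iqn}}{|v(q)|}+r_n(E).
\end{equation}
The remainder $r_n$ and its energy derivatives decay exponentially in $|n|$.

A shortcut between two lines adds
$V=|a\rangle\langle\nu|+|\nu\rangle\langle a|$ to $H_0$, where
$|\nu\rangle=|m\rangle-|a+j\rangle$. The elements of $G_0$ between these vectors
are $G_{aa}=g_0$, $G_{a\nu}=G_{\nu a}=-g_j$, and $G_{\nu\nu}=2g_0$. The
transition matrix, defined by $\Gamma=V+VG_0\Gamma$, is therefore
\begin{equation}
\label{eq:Gamma}
\Gamma=\frac{(1+g_j)V+2g_0|a\rangle\langle a|+g_0|\nu\rangle\langle\nu|}
{(1+g_j)^2-2g_0^2}.
\end{equation}
The denominator $\Delta_j$ is analytic between thresholds. Its continuation to
the upper half plane tends to $1$ at infinity, so its zeros are isolated. We call
an energy regular if it is neither a threshold nor a zero of some $\Delta_j$.

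The limit of $I$ is expressed through round trips of a point particle on the
skeleton. The particle leaves the origin with some momentum $q$ and moves with
velocity $v(q)$. At a junction it either passes through or collides. After a
collision it leaves along either of the two lines, with any momentum $q'$ of the
same energy. After unit time it is at a turning point $X$ on some line $s$. It
then keeps its momentum and moves for another unit of time by the same rules,
with all velocities reversed.

The amplitude of a trip is $e^{i\theta_s+i\beta X}$ times one factor for each
collision. On the outward and the return leg, respectively, this factor is
\begin{equation}
\label{eq:A}
\frac{-i\langle q'|\Gamma|q\rangle}{|v(q)|},\qquad
\frac{i\langle q'|\Gamma^\dagger|q\rangle}{|v(q)|}.
\end{equation}
Here $|q\rangle$ and $|q'\rangle$ are the plane waves on the incoming and
outgoing lines, with the value $1$ at the site $a$ or $m$. A trip is
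{\it balanced} if its two legs cover the same distance in each channel. Let
$f_y(q)$ be the sum of the amplitudes of all balanced trips that end at the
point $y$ with momentum $q$, and put
\[
\check f_y(n)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,f_y(q)e^{iqn}.
\]

Our main result is that, in the limit~(\ref{eq:limit}), $I$ converges in
distribution to
\begin{equation}
\label{eq:main}
\mathcal I=\Big[\sum_y\sum_{n\in\mathbb Z}|\check f_y(n)|^4\Big]^{-1}-1 .
\end{equation}
For almost every skeleton, finitely many trips contribute at each energy and
finitely many points $y$ occur. At each of them the echo has a peak of
microscopic width, with the profile $\check f_y$. We call the peaks with $y\ne0$
ghosts. On the regular ring there is only $f_0=e^{i\beta v}$.

To state the consequences, let $W_s$ be the limiting probability of finding the
electron on line $s$ at time $T$. It equals $\check f_0(0)$ computed from the
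trips that turn on $s$, without the factor $e^{i\theta_s+i\beta X}$. Let $\ell$
be the distance from the origin to the nearest junction, so that
$\Pr(\ell>r)=e^{-4k\tau r}$. There are three regimes.

(i) For weak kicks, $\eta N\to0$ with $\eta>0$,
\begin{equation}
\label{eq:weak}
\frac{\overline I}{(\eta N)^2}\to\frac16\,\overline{\sum_{s\ne0}W_s(1-W_s)},
\end{equation}
and the limit is positive for $\tau>0$. On the regular ring,
$I\simeq4(\eta T)^2\sum_jj^2$ whenever $\eta T\to0$.

(ii) For $1/N\ll\eta\ll1/T$, that is, $\alpha=\infty$ and $\beta=0$, the law of
$\mathcal I$ depends only on $\tau$ and $k$. For $k\ge2$, $\beta=0$, and every
$\alpha>0$,
\begin{equation}
\label{eq:plateau}
\Pr(\mathcal I>0)=1-e^{-4kv_*\tau}.
\end{equation}
A kick that leaves the ring completely reversible thus produces a finite
irreversibility in the WS network.

(iii) Almost surely,
\begin{gather}
\mathcal I\le C(1+\beta+\ell^{-3}),\label{eq:cubic}\\
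\limsup_{\beta\to\infty}\frac{\ln\beta}{\beta}\,\mathcal I
\le4\pi^2\sum_{j=1}^kj^4 .\label{eq:strong}
\end{gather}
On the regular ring, $\mathcal I\ge\beta/(C\ln\beta)$ for large $\beta$. For
$k=1$ and every $\tau\ge0$,
\begin{equation}
\label{eq:k1}
\mathcal I\simeq2\pi^2\beta/\ln\beta\qquad(\beta\to\infty).
\end{equation}
Since $1/\ell$ scales as $\tau$, the typical irreversibility grows at most as
the cube of $pT$.

We prove Eq.~(\ref{eq:main}) in four steps. The first step replaces the network
by finitely many infinite lines. Put $K=2k+1$, and explore the network out to the
skeleton distance $6kK+1$, one stretch of the ring at a time. In a stretch of
$O(T)$ sites, each link is rewired with probability $p$. Each of the
$kN[1-O(T/N)]$ unexplored links lands on a given site with probability $p/N$. On
the scale $T$, sources and targets therefore tend to independent Poisson
processes of intensity $k\tau$. The far end of a shortcut is asymptotically
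uniform on the ring. Hence a new stretch avoids the earlier ones, and the jump of
$x$ at $N/2$, with probability $1-O(T/N)$. Only finitely many stretches appear,
because the fronts of the exploration branch at a constant rate.

The explored region thus converges in distribution to the corresponding part of
the skeleton. By Skorokhod's representation theorem we may take the convergence
to be almost sure. Writing $x=x_s+n$ on line $s$, we have
$e^{i\eta x_s}\to e^{i\theta_s}$, and also $x_s/N\to u_s$ if $\alpha<\infty$. The
integer coordinate $n_{ds}$ of junction $d$ on line $s$ satisfies
$n_{ds}/T\to\xi_{ds}$. Apart from the zeros at which the lines are attached, the
$\xi_{ds}$ are almost surely rationally independent. An integer combination of
the $n_{ds}$ therefore vanishes exactly whenever the same combination of the
$\xi_{ds}$ does.

Let $H'$ be the restriction of $H$ to the ball of graph radius
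$R=\lceil6KT\rceil$. This ball and its neighbors lie in the explored region,
where all degrees are at most $K$. Expand the exponentials in
$e^{iH't'}e^{i\eta x}e^{-iH't}|0\rangle$ for $0\le t,t'\le T$. The norm of this
vector on the boundary of the ball is at most
\[
\sum_{l\ge R}\frac{(2KT)^l}{l!}\le\frac32\Big(\frac e3\Big)^R .
\]
By Duhamel's formula, the states evolved with $H$ and with $H'$ differ by $o(1)$
in $\ell^2$. The same holds for the network obtained by extending the explored
lines to infinity without further junctions. Since $\|\cdot\|_4\le\|\cdot\|_2$,
we may work on that network, where $H=H_0+\sum_dV_d$ is a finite sum.

The second step follows one wave packet
\begin{equation}
\label{eq:packet}
\psi_n=\int\frac{dq}{2\pi}\,b(q)e^{iqn+iS(q)}
\end{equation}
on a line $s$. Here $b$ is smooth, independent of $T$, and supported in an
interval of momenta with regular energies. The real function $S/T$ converges
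there, with all its derivatives, to a function $\varphi$. We assign to the
momentum $q$ the position $X(q)=-\varphi'(q)$. Suppose that no trajectory
starting from $X(q)$ with momentum $q$ is at a junction at time $0$ or $1$.

We claim that $e^{-iHT}\psi$ is, up to $o(1)$ in $\ell^2$, a sum of packets, one
for each such trajectory of unit duration. The amplitude of each packet is $b$
times the collision factors in Eq.~(\ref{eq:A}). Its phase is
$S-\varepsilon T$ plus the term
\begin{equation}
\label{eq:shift}
q\,n_{ds}-q'n_{ds'}
\end{equation}
for every collision $(q,s)\to(q',s')$ at a junction $d$. Both are regarded as
functions of the final momentum.

To prove the claim, note that a flight between junctions takes a time bounded
below. We can therefore fix $l_*$ so that $l_*$ collisions take longer than $2$.
Let $e_q$ be the wave $e^{iqn}$ on line $s$, put $E=\varepsilon(q)$, and define
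\[
U_q=e_q+\sum_{l=1}^{l_*}\sum_{d_1,\dots,d_l}
G_0\Gamma_{d_l}\cdots G_0\Gamma_{d_1}e_q .
\]
Here $d_{i+1}\ne d_i$, and $d_1$ lies ahead of $X(q)$ in the direction of
$v(q)$. The definition of $\Gamma$ gives
\[
(H-E)G_0\Gamma_d=-V_d+\sum_{d'\ne d}V_{d'}G_0\Gamma_d .
\]
Hence $(H-E)U_q$ telescopes. What remains are the terms $V_de_q$ with $d$ behind
$X(q)$, and the terms $V_dG_0\Gamma_{d_{l_*}}\cdots G_0\Gamma_{d_1}e_q$ with
$d\ne d_{l_*}$. Now set
\[
\psi(t)=\int\frac{dq}{2\pi}\,b(q)e^{iS(q)-iEt}U_q ,
\]
and insert Eq.~(\ref{eq:g}) for each $G_0$ between junctions. The remainders
$r_n$ are exponentially small in $T$. Every other term, evaluated at a junction,
is an oscillatory integral with a smooth amplitude. The energy derivative of its
phase is $T[t_\gamma-t/T+o(1)]$, where $t_\gamma$ is the time at which the
corresponding trajectory $\gamma$ reaches that junction. Indeed, the first flight
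contributes $(\xi_{d_1s}-X)/v$ to $t_\gamma$, and each later flight contributes
its displacement divided by its velocity.

In the terms that remain in $(H-E)U_q$, either $t_\gamma<0$ or $t_\gamma>2$.
Repeated integration by parts shows that $(i\partial_t-H)\psi(t)$ is smaller
than any power of $1/T$, uniformly for $0\le t\le T$. Therefore
$\psi(T)=e^{-iHT}\psi(0)+o(1)$.

It remains to evaluate $\psi(t)$ at $t=0$ and $t=T$. Let $t_\gamma$ now be the
time of the last collision, which differs from $t/T$ by assumption. The last
$G_0$ produces outgoing waves on half lines and an exponentially localized
remainder. The remainder is negligible by the same integration by parts. For an
outgoing wave with momentum $q'$, the phase derivative at site $n$ is
\[
T[t_\gamma-t/T+o(1)]+(n-n_{ds'})/v(q').
\]
If $t_\gamma>t/T$, its modulus is bounded below by a multiple of $T+|n-n_{ds'}|$
on the half line where the wave lives, so the term is negligible in $\ell^2$. If
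$t_\gamma<t/T$, the same bound holds on the opposite half line, so the wave may
be extended to the whole line. At $t=0$ only $\psi$ survives. At $t=T$ exactly
the trajectories of unit duration survive. Changing the variable from the initial
to the final momentum turns the product of the outgoing factors $1/|v(q')|$ into
the product of the incoming factors $1/|v(q)|$. This proves the claim. Since $H$
is real, complex conjugation gives the same statement for $e^{iHT}$, with
reversed velocities, the second factor in Eq.~(\ref{eq:A}), and the phase
$+\varepsilon T$.

The third step assembles the echo. Call a regular energy generic if no trip is
at a junction when it turns or when it ends. Generic energies form an open set.
For a given sequence of flights, the time at which a junction is met is a linear
function of the $\xi_{ds}$. This function is not constant, because translating
all junctions of the root line by $\xi$ changes it by $\pm\xi/v(q_0)$, where
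$q_0$ is the initial momentum. A given regular energy is therefore generic with
probability one. By Fubini's theorem, almost surely almost every energy is
generic.

Take a smooth function $0\le\chi(E)\le1$ with compact support in the generic
energies. Replace $|0\rangle$ by the packet with $b=\chi\circ\varepsilon$ and
$S=0$, split into finitely many momentum intervals. By unitarity, this changes
the echo by $\|1-\chi\circ\varepsilon\|_2$, uniformly in $T$. The second step
gives the state at time $T$. The kick shifts the Fourier transform of each packet
by $\eta$, and
\[
S(q-\eta)-S(q)\to\beta X(q)
\]
uniformly. Up to $o(1)$, the kick therefore multiplies $b$ by
$e^{i\theta_s+i\beta X}$. Applying the second step backward, we find that the
echo is a finite sum of packets labeled by round trips, with the amplitudes
defined above. The phases $\mp\varepsilon T$ cancel, and the
terms~(\ref{eq:shift}) leave
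\begin{equation}
\label{eq:S}
S=\sum_cM_c\,\kappa_c(E).
\end{equation}
Each $M_c$ is an integer combination of the $n_{ds}$. We write
$\mu_c=\lim M_c/T$.

The fourth step decides which of these packets are sharp. Let a trip end at $y$
with momentum $q=\pm\kappa_{c_0}$. Let $\Lambda_c$ be the distance it covers in
channel $c$ on the outward leg minus that on the return leg. Regrouping the
terms~(\ref{eq:shift}) flight by flight gives
\[
|\mu_c|=|\Lambda_c|\quad(c\ne c_0),\qquad|\mu_{c_0}\pm y|=|\Lambda_{c_0}|.
\]
The two legs take the same time, so $\sum_c\Lambda_c/|v(\kappa_c)|=0$. Hence the
trip is balanced if and only if $\mu_c=0$ for all $c\ne c_0$. In that case these
$M_c$ vanish exactly, and $S=-qn_y$ with an integer $n_y$ such that $n_y/T\to y$.
By rational independence, $n_y$ is the same for all balanced trips ending at $y$.
Their packets add up to the fixed profile $(\chi f_y)^\vee$, centered at $n_y$.

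For the unbalanced trips we need the fact that the functions $\kappa_c'(E)$ are
linearly independent on every energy interval. Write $\varepsilon=Q(\zeta)$ with
$\zeta=2\cos q$, where $Q$ is a polynomial of degree $k$. Since
\begin{equation}
\label{eq:Dir}
\varepsilon(q)+1=\sin[(k+\tfrac12)q]/\sin(q/2),
\end{equation}
$Q+1$ has $k$ simple zeros in $(-2,2)$. All zeros of $Q'$ thus lie in $(-2,2)$,
where $Q<2k$. Consequently the roots of $Q=2k$ are simple, and $-2$ is not one of
them. Now
\[
\kappa_c'=-\big[Q'(\zeta_c)\sqrt{4-\zeta_c^2}\,\big]^{-1},
\]
where the $\zeta_c$ are distinct roots of $Q=E$. Continue a linear relation among
the $\kappa_c'$ analytically by moving one $\zeta_c$ to $2$, along a complex path
on which $Q(\zeta_c)$ avoids the thresholds until the end. The other roots tend
to other roots of $Q=2k$, so only the chosen term diverges. Its coefficient must
vanish, which proves the independence.

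For an unbalanced trip, it follows that the analytic function
$\varphi(q)=\sum_c\mu_c\kappa_c$ is not linear in $q$. Thus $\varphi''$ has only
isolated zeros. We use van der Corput's lemma~\cite{Stein}: if $|S''|\ge\lambda$
on an interval, then $|\int be^{iS}dq|$ is at most a universal constant times
$\lambda^{-1/2}(\sup|b|+\int|db|)$. Applied outside small neighborhoods of the
zeros of $\varphi''$, it shows that the packet tends to zero uniformly in $n$.
Its $\ell^2$ norm is bounded, so its $\ell^4$ norm tends to zero.

Distinct peaks are on different lines or at distances of order $T$. Hence
$\|\Phi\|_4^4$ tends to $\sum_y\|(\chi f_y)^\vee\|_4^4$. Fatou's lemma gives
$\sum_y\|\chi f_y\|_2^2\le1$, so $\sum_y\|f_y\|_2^2\le1$ and we may let $\chi$
increase to $1$. The limit is positive by Eq.~(\ref{eq:cubic}), which is proved
below from the definition of $f_0$. This completes the proof of
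Eq.~(\ref{eq:main}). The same argument with the kick replaced by the projector on
line $s$ gives the stated formula for $W_s$. In particular,
$\check f_0(0)=\sum_sW_se^{i\theta_s}$ when $\beta=0$.

The case $k=1$ shows the ghosts explicitly. There is one channel, so every trip
is balanced. With $E=2\cos\kappa$ we have $g_0=-i/(2\sin\kappa)$,
$1+g_1=g_0e^{i\kappa}$, and $\Delta_1=g_0^2(e^{2i\kappa}-2)$. Suppose that the
only junction within distance $4$ is a target at $0<\ell<2$. By
Eq.~(\ref{eq:Gamma}), the electron enters the attached line with probability
\[
\mathcal P(\kappa)=\Big|\frac{2\sin\kappa}{e^{2i\kappa}-2}\Big|^2
=\frac{4\sin^2\kappa}{1+8\sin^2\kappa}.
\]
On the return leg it can leave the junction along the root line in either
direction. At $\beta=0$, the trips that turn on the attached line contribute
$e^{i\theta}\mathcal P$ both at $y=0$ and at $y=2\ell$. The other trips are fixed
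by the requirement that the echo be perfect for $\theta=0$. Thus, for
$2\sin\kappa>\ell$,
\[
f_0(-\kappa)-1=f_{2\ell}(\kappa)=(e^{i\theta}-1)\mathcal P(\kappa).
\]
A sharp ghost appears at the mirror image of the origin in the shortcut.

We now derive the three regimes. They all use the fact that slow waves are not
scattered:
\begin{equation}
\label{eq:slow}
f_0(q)=e^{i\beta v(q)}\qquad\text{if }|v(q)|<\ell .
\end{equation}
To see this, trace a trip backward from its end at the origin. At such a speed,
both legs stay inside $(-\ell,\ell)$ and contain no collision.

We begin with regime (ii). If $\ell>v_*$ and $\beta=0$, then $f_0=1$ and
$\mathcal I=0$. Suppose that $\ell<v_*$ and $k\ge2$. We show that $W_s>0$ for the
line $s$ attached at the nearest junction. Let
$E_1=\sup\{\varepsilon(q):|v(q)|>\ell\}$. At $E_1$ no channel is faster than
$\ell$. Almost surely only one channel has the speed $\ell$, because linear
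independence allows only countably many ties. There is then an interval of
energies, arbitrarily close to $E_1$, in which exactly one channel is faster than
$\ell$, and only slightly so. At these energies an outward leg has at most one
collision. A single packet thus arrives on line $s$ with each outgoing momentum,
and $W_s$ is at least its squared norm. By Eq.~(\ref{eq:Gamma}), its amplitude is
proportional to
\[
(1+g_j-z^jg_0)/\Delta_j ,
\]
where $z=e^{iq}$ if the junction is a source and $z=e^{-iq'}$ if it is a target.

This analytic function does not vanish identically. Continue it to
$E\to i\infty$, where $g_0=E^{-1}+O(E^{-3})$, $g_j=O(E^{-2})$, and
$|z|\simeq|E|^{\pm1/k}$. Its vanishing would require $z^j/E=1+O(E^{-2})$, and
hence $j=k$ and $z\to\infty$. But for $k\ge2$ we have $E=z^k+z^{k-1}+\cdots$, so
that $z^k/E-1$ is of order $|E|^{-1/k}$, a contradiction. Therefore $W_s>0$.

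If $\mathcal I$ were zero, one of the numbers $\check f_y(n)$ would have modulus
$1$ and all others would vanish. Equation~(\ref{eq:slow}) would then force
$f_0\equiv1$, so $\sum_sW_se^{i\theta_s}=1$. This has probability zero for
$\alpha>0$. Hence $\mathcal I>0$ almost surely when $\ell<v_*$, which is
Eq.~(\ref{eq:plateau}).

In regime (i), $x/N$ tends to $u_s$ on the explored part of line $s$.
Equation~(\ref{eq:quad}) then gives
\[
\frac{I}{(\eta N)^2}\to2\sum_sW_su_s^2-2\Big(\sum_sW_su_s\Big)^2 ,
\]
and bounds the left side by $1$. For $s\ne0$, the $u_s$ are independent of each
other and of the $W_s$, with mean $0$ and variance $1/12$. Averaging yields
Eq.~(\ref{eq:weak}). The limit is positive because the slow waves near $q=0$ give
$W_0>0$, while some other $W_s$ is positive with positive probability. The latter
was shown above for $k\ge2$, and follows from the example for $k=1$. On the
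regular ring, the moments of $x/T$ tend to those of $v(q)$ with $q$ uniform. Thus
$L\simeq2(\eta T)^2\sum_jj^2$ as $\eta T\to0$, and Eq.~(\ref{eq:L}) gives the
stated law.

For regime (iii), fix a smooth even function $\rho\ge0$ supported in $[-1,1]$,
with $\rho(0)=1$ and a nonnegative Fourier transform. A normalized
self-convolution of an even bump will do. Put
$F(q)=\rho(q/\delta)e^{i\beta v(q)}$ with $\delta=\min(1,\ell)/C$. We take $C$ so
large that $|v|<\ell$ and $v'''\ne0$ on $[-2\delta,2\delta]$. The Fourier
coefficients of $\rho(q/\delta)$ are nonnegative and sum to $1$. By
Eq.~(\ref{eq:slow}) and Young's inequality,
$\|\check f_0\|_4\ge\|\check F\|_4$. Parseval's identity gives
\begin{equation}
\label{eq:h}
\begin{split}
\|\check F\|_4^4&=\int\frac{d\omega}{2\pi}|h(\omega)|^2,\\
h(\omega)&=\int\frac{dq}{2\pi}F(q+\tfrac\omega2)F^*(q-\tfrac\omega2).
\end{split}
\end{equation}
The phase in $h$ is $\beta\omega\Theta_\omega(q)$, where
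$\Theta_\omega(q)=\int_{-1/2}^{1/2}v'(q+u\omega)\,du$ is even in $q$. Over the
support it varies by at most $C\beta|\omega|\delta^2$. Hence $|h|\ge\delta/C$ for
$|\omega|\le\min(\delta,1/\beta\delta^2)/C$. It follows that
$\|\check F\|_4^4\ge\min(\delta^3,1/\beta)/C$, which proves
Eq.~(\ref{eq:cubic}).

Now let $\beta\to\infty$ at fixed $\delta$. The only stationary point of
$\Theta_\omega$ is $q=0$, and it is nondegenerate. The method of stationary
phase~\cite{Stein} gives
\[
|h(\omega)|^2=\frac{1+o(1)}{2\pi\beta|\omega|\,v'''(0)},\qquad
v'''(0)=2\sum_jj^4,
\]
uniformly for $(\ln\beta)/\beta<|\omega|<1/\ln\beta$. Integrating over this range
proves Eq.~(\ref{eq:strong}).

On the regular ring, Eq.~(\ref{eq:Dir}) and Rolle's theorem show that all zeros
of $v''$ are simple. Split $e^{i\beta v}$ smoothly into pieces supported on short
arcs where either $v''\ne0$ or $v'''\ne0$. A piece of the first kind has Fourier
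coefficients $O(\beta^{-1/2})$ by van der Corput's lemma, so
$\|\cdot\|_4^4=O(1/\beta)$. For a piece of the second kind, the lemma applied to
Eq.~(\ref{eq:h}) gives $|h|^2\le C\min(1,1/\beta|\omega|)$, so
$\|\cdot\|_4^4=O(\beta^{-1}\ln\beta)$. The triangle inequality now yields
$\mathcal I\ge\beta/(C\ln\beta)$.

Finally, let $k=1$. The trip without collisions contributes the Bessel profile
$J_n(2\beta)$ at the origin. For it $h=J_0(4\beta\sin\frac\omega2)$, and
Eq.~(\ref{eq:h}) gives the known asymptotic form~\cite{Martin}
\[
\sum_nJ_n(2\beta)^4\simeq\frac{\ln\beta}{2\pi^2\beta}.
\]
Every other trip has $|v|\ge\ell$ and a turning point $X=\text{const}\pm v(q)$.
Its remaining amplitude is piecewise smooth, because $\Delta_1\ne0$. Since
$|v''|=|v|\ge\ell$, van der Corput's lemma bounds the $\ell^4$ norm of its profile
by $O(\beta^{-1/4})$. These finitely many terms are negligible compared with
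$(\beta^{-1}\ln\beta)^{1/4}$, and Eq.~(\ref{eq:k1}) follows.

In summary, we have derived the scaling law of the time-reversal test on WS
networks as a function of $pT$, $\eta T$, and $\eta N$. The irreversibility rises
quadratically on the scale $\eta\sim1/N$ and then stays on a plateau up to
$\eta\sim1/T$. This accounts for the rapid rise and early saturation reported in
Ref.~\onlinecite{Han}. The shortcuts enhance the irreversibility by a factor of
order $(N/T)^2$ for the weakest kicks and $(\eta T)^{-2}$ on the plateau, but by
at most a constant for strong kicks. Once $\eta N$ and $N/T$ are large, no size
dependence remains at any fixed $pT$, and the growth with $pT$ is at most cubic.
Except for Eqs.~(\ref{eq:L}) and~(\ref{eq:quad}), these results are asymptotic.
In regimes (ii) and (iii) they describe the distribution of $I$, and we have not
proved convergence of its arithmetic mean. They also leave open the limit
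$T\to\infty$ in a fixed finite network, where saturation at order $N$ was
reported.

\end{document}
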